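\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Kt}{\widetilde K}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}

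\begin{document}
\parskip=4pt
\baselineskip=14pt

\title[Dirac index and associated cycles]{A short proof of the formula relating
Dirac index and associated cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_\R$ be a simple real linear Lie group whose maximal compact subgroup
$K_\R$ has full rank. Mehdi, Pand\v zi\'c, Vogan and Zierau proved that, for
Harish-Chandra modules attached to a certain nilpotent orbit, the Dirac index
polynomial is a fixed integer combination of the multiplicities in the
associated cycle. We derive this from an induction on dimension for graded
modules over a quadric. The argument is the same for all groups. Each
coefficient appears as an Euler characteristic, so its integrality requires no
computation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G_\R$ be a simple real linear Lie group and $K_\R$ a maximal compact
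subgroup of the same rank. Write $\fg=\fk+\fp$ for the complexified Cartan
decomposition, and put $n=\frac12\dim\fp$. A Harish-Chandra module $X$ has an
associated cycle \cite{Vogan91}, which records the components of the support of
$\gr(X)$ with their multiplicities. It also has a Dirac index $DI_v(X)$
\cite{MPV}, which is a finite dimensional virtual representation of the spin
cover of $K_\R$. As $X$ moves in a coherent family, the multiplicities and the
dimension of the index become polynomials on the dual of a Cartan subalgebra.
Mehdi, Pand\v zi\'c and Vogan predicted a linear relation among these
polynomials \cite[Conjecture 7.2]{MPV}, and proved it jointly with Zierau
\cite{MPVZ}. The purpose of this article is to give a short proof of their
theorem.

To state it, let $G$ and $K$ be the complexified groups and $W$ the Weyl group
of $\fg$. Let
$$
P_K(\lambda)=\prod_{\alpha\in\Delta_c^+}
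\frac{\langle\lambda,\alpha\rangle}{\langle\rho_c,\alpha\rangle}
$$
be the Weyl dimension polynomial of $K$. Suppose that the representation
$\C[W]\cdot P_K$ is attached by the Springer correspondence to a nilpotent
$G$-orbit $\cO^\C$, and let $\cO_1,\dots,\cO_r$ be the $K$-orbits in
$\cO^\C\cap\fp$. Denote the Dirac index polynomial by $DI_p(X)$ and the
multiplicity polynomial of $\bar{\cO}_i$ by $m_i(X)$.

\smallskip
\noindent{\bf Theorem A} (\cite{MPVZ}){\bf .} \emph{There are integers
$c_1,\dots,c_r$ such that
$$
DI_p(X)=\sum_{i=1}^r c_i\,m_i(X)
$$
for every Harish-Chandra module $X$, virtual or not, with
$AV(\ann(X))\subset\bar{\cO^\C}$.}
\smallskip

The proof in \cite{MPVZ} begins by constructing a basis of the equivariant
K-theory of the nilpotent cone. The basis elements are written in terms of
discrete series, using resolutions of orbit closures and cohomological
induction, and this leads to an identity for difference operators applied to
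$P_K$. That the $c_i$ are integers is then checked by calculating them, case by
case for the classical groups \cite{MPVZ,MPVZ2} and by computer for the
exceptional groups.

We work instead with the symbol $d$ of the Dirac operator. It is a differential
on $M\otimes S$, where $S$ is the spin module and $M$ is any finitely generated
module over the quadric cone in $\fp$. Its even and odd cohomology spaces
$H^\pm(M)$ are finite dimensional. Write $m_\cO(X)$ for the multiplicity of
$\bar\cO$ in the associated cycle of $X$. Theorem A will follow from a statement
about a single module.

\smallskip
\noindent{\bf Theorem B.} \emph{For each nilpotent $K$-orbit $\cO\subset\fp$ of
dimension $n$, define the integer
$$
c_\cO=\dim H^+(\C[\bar\cO])-\dim H^-(\C[\bar\cO]).
$$
If $X$ is a Harish-Chandra module of Gelfand-Kirillov dimension at most $n$,
then
$$
\dim DI_v(X)=\sum_{\dim\cO=n}c_\cO\,m_\cO(X).
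$$}

The idea is to grade everything by a regular element of a compact Cartan
subalgebra. The Euler characteristic of $d$ then becomes a Laurent polynomial in
one variable $t$. For the one dimensional module this polynomial has a zero of
order $n$ at $t=1$. Cutting a module by a root vector lowers its dimension and
multiplies the polynomial by a factor $1-t^k$. It follows that modules of
dimension less than $n$ contribute nothing at $t=1$, and so the value at $t=1$
depends only on the $n$-dimensional components of the support.

The ingredients have earlier sources. That the Dirac index can be studied on
$\gr(X)$, one orbit closure at a time, is the starting point of \cite{MPVZ}.
Its dimension was shown to vanish for small modules in \cite{MPV}, where it is
also identified with a leading term of the character on the compact Cartan
subgroup. The complex $(M\otimes S,d)$ is the Clifford complex of \cite{ABS}, in
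the periodic form used in \cite{PV}, and $d$ is the Dirac operator of the Cartan
motion group studied in \cite{AS}. Its Euler characteristic is an instance of
Hochster's theta invariant \cite{Hochster}. Moore, Piepmeyer, Spiroff and Walker
\cite{MPSW} proved, by Riemann-Roch and Lefschetz theory, that this invariant is
governed by cycles of middle dimension; Corollary \ref{cor:cycle} is an
elementary result of that kind. Our induction is the one behind the
Hilbert-Serre theorem and Joseph's polynomials (\cite{Joseph},
\cite[\S6.6]{CG}). The contribution here is to apply this induction to the
cohomology of $d$, and to observe that Theorem A follows. No result of
\cite{MPVZ}, \cite{MPVZ2} or \cite{MPSW} is used in the proof.

Sections \ref{sec:AC} and \ref{sec:DI} express the two invariants in terms of
$\gr(X)$. Section \ref{sec:van} contains the induction, and Section
\ref{sec:proof} deduces both theorems. In Section \ref{sec:const} we compare our
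constants with those of \cite{MPVZ}.

\noindent{\bf Notation.} Harish-Chandra modules are $(\fg,K)$-modules of finite
length, and virtual modules are elements of their Grothendieck group. A
hypothesis on the annihilator of a virtual module is imposed on each of its
irreducible constituents (see also Remark \ref{rem:sheaves}). We take $K$ to be
connected; Remark \ref{rem:disc} removes this assumption. The spin double cover
of $K$ is $\Kt$.

Fix a Cartan subalgebra $\fh\subset\fk$ of $\fg$ and a positive system $\Delta^+$
of roots. The subscripts $c$ and $n$ indicate compact and noncompact roots, and
$\rho_c$, $\rho_n$ are the half sums of $\Delta_c^+$, $\Delta_n^+$. Thus
$\#\Delta_n^+=n$. The Killing form $B$ identifies $\fp$ with $\fp^*$, so the
symmetric algebra $S(\fp)$ is the ring of polynomials on $\fp$. The cone of
nilpotent elements of $\fp$ is $\cN_\theta$. Choose root vectors $x_\beta$,
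$\beta\in\Delta_n$, with $B(x_\beta,x_{-\beta})=1$. They form a basis of $\fp$,
because the ranks are equal. Set
$$
Q=\sum_{\beta\in\Delta_n}x_\beta x_{-\beta}\in S(\fp),\qquad R=S(\fp)/(Q).
$$
The function $Q$ is $x\mapsto B(x,x)$, so it vanishes on $\cN_\theta$. When $M$
is a module over $S(\fp)$ or $R$, $\dim M$ means the dimension of its support.
For cohomology spaces and representations of $\Kt$, $\dim$ is the dimension over
$\C$.

\section{Associated cycles and graded modules}\label{sec:AC}

We recall the definitions from \cite{Vogan91}. Let $X$ be a Harish-Chandra
module with a $K$-stable good filtration $\{X_j\}$. Then $\gr(X)$ is a finitely
generated $(S(\fp),K)$-module, isomorphic to $X$ as a representation of $K$. Its
support is the associated variety $AV(X)$, whose dimension is the
Gelfand-Kirillov dimension of $X$. This variety is a $K$-stable closed subset of
$\cN_\theta\cap AV(\ann(X))$. Since $K$ has finitely many orbits on $\cN_\theta$
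\cite{KR}, the irreducible components of $AV(X)$ are orbit closures.

Let $M$ be a finitely generated $S(\fp)$-module with $\dim M\le n$, and let $P$
be a prime ideal with $\dim S(\fp)/P=n$. We write $m_P(M)$ for the length of the
localization $M_P$. It is finite and additive in $M$, and it is nonzero exactly
when $P$ defines a component of the support. If $\dim AV(X)\le n$ and $P$ is the
ideal of an $n$-dimensional orbit closure $\bar\cO$, then the multiplicity of
$\bar\cO$ in the associated cycle is
$$
m_\cO(X)=m_P(\gr(X)).
$$
This number does not depend on the filtration, and it is additive on exact
sequences of such modules $X$ \cite[\S2]{Vogan91}.

\begin{Lem}\label{lem:quadric}
If $X$ is irreducible, then $\gr(X)$ is an $R$-module.
\end{Lem}

\begin{proof}
The Casimir element of $\fg$ acts on $X$ by a scalar, and $\mathcal U(\fk)$
preserves each $X_j$. Hence the element $\sum x_\beta x_{-\beta}$ of
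$\mathcal U(\fg)$ preserves each $X_j$. Its symbol $Q$ therefore acts by zero on
$\gr(X)$.
\end{proof}

Now fix an element $h\in\fh$ that lies in the cocharacter lattice of a maximal
torus of $\Kt$ and satisfies
\begin{equation}\label{eqn:regular}
\beta(h)\ne0\quad\text{for all }\beta\in\Delta_n.
\end{equation}
Every algebraic representation of $\Kt$ is $\Z$-graded by the eigenvalues of
$h$, and this is the only grading we shall use. In particular $R$ is a graded
ring in which $x_\beta$ has degree $\beta(h)$, and every $(R,K)$-module is a
graded $R$-module. Degrees may be negative and graded pieces may be infinite
dimensional. We write $M\langle k\rangle$ for $M$ with all degrees raised by $k$.
The next lemma is standard.

\begin{Lem}\label{lem:filt}
A finitely generated graded $R$-module $M$ has a finite filtration by graded
submodules whose successive quotients have the form $(R/P)\langle k\rangle$, with
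$P$ a graded prime ideal and $k\in\Z$.
\end{Lem}

\begin{proof}
Suppose $M\ne0$. Among the annihilators of nonzero homogeneous elements choose a
maximal one, $P=\ann(v)$. Let $a,b\in R$ be homogeneous with $ab\in P$ and
$b\notin P$. By maximality $\ann(bv)=P$, so $a\in P$. Thus a product of nonzero
homogeneous elements of $R/P$ is nonzero, and by looking at terms of top degree
we see that $P$ is prime. We have $Rv\simeq(R/P)\langle\deg v\rangle$. Repeat
with $M/Rv$; the process stops because $M$ is Noetherian.
\end{proof}

\section{Dirac index}\label{sec:DI}

Let $S=S^+\oplus S^-$ be the spin module of $\fp$, with Clifford multiplication
normalized by
$$
c(x)c(y)+c(y)c(x)=-2B(x,y).
$$
Each $c(x)$ interchanges $S^+$ and $S^-$. The weights of $S$ are
$-\rho_n+\sum_{\beta\in I}\beta$ for $I\subset\Delta_n^+$, and those of $S^+$
correspond to the subsets $I$ of even cardinality. For a finite dimensional
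graded space $V$ put $\ch V=\sum_k\dim(V_k)\,t^k$. Then
\begin{equation}\label{eqn:spin}
\ch S^+-\ch S^-=t^{-\rho_n(h)}\prod_{\beta\in\Delta_n^+}\bigl(1-t^{\beta(h)}\bigr).
\end{equation}

The Dirac index of a Harish-Chandra module $X$ is
\begin{equation}\label{eqn:DI}
DI_v(X)=X\otimes S^+-X\otimes S^-,
\end{equation}
the difference being taken one $\Kt$-type at a time \cite[\S3]{MPV}. It is
additive and depends only on $X|_K$. We shall relate it to cohomology through
the Euler-Poincar\'e principle, in the following form.

\begin{Lem}\label{lem:EP}
Let $V=V^+\oplus V^-$ be a representation of $\Kt$ with finite multiplicities.
Let $\delta$ be a $\Kt$-map that interchanges $V^+$ and $V^-$, and suppose that
$\delta^2$ is a scalar on each isotypic component. Put
$H^\pm=(\Ker\delta\cap V^\pm)/(\Ker\delta\cap\delta V^\mp)$. Then
$V^+-V^-=H^+-H^-$.
\end{Lem}

\begin{proof}
We may assume $V$ is isotypic, hence finite dimensional. If $\delta^2\ne0$, then
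$\delta$ is bijective and both sides vanish. If $\delta^2=0$, then
$V^\pm\simeq H^\pm\oplus\delta V^+\oplus\delta V^-$, and we subtract.
\end{proof}

When $X$ has an infinitesimal character, Parthasarathy's formula
\cite{Parthasarathy} shows that the square of the Dirac operator
$D=\sum x_\beta\otimes c(x_{-\beta})$ is a scalar on each isotypic component of
$X\otimes S$. The lemma then identifies (\ref{eqn:DI}) with the difference of the
even and odd Dirac cohomology, which is the other usual definition of the index.

We apply the same construction to a finitely generated $R$-module $M$. Define
$$
d=\sum_{\beta\in\Delta_n}x_\beta\otimes c(x_{-\beta}):
M\otimes S^\pm\longrightarrow M\otimes S^\mp .
$$
Since the $x_\beta$ now commute, the Clifford relations give
\begin{equation}\label{eqn:homotopy}
d^2=-Q\otimes1=0,\qquad
d\,(1\otimes c(x))+(1\otimes c(x))\,d=-2x\otimes1\quad(x\in\fp).
\end{equation}
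Let $H^\pm(M)$ be the cohomology of $d$ at $M\otimes S^\pm$.

\begin{Prop}\label{prop:symbol}
\begin{enumerate}[\upshape(1)]
\item The spaces $H^\pm(M)$ are finite dimensional.
\item If $M$ is an $(R,K)$-module with finite $K$-multiplicities, then
$$M\otimes S^+-M\otimes S^-=H^+(M)-H^-(M).$$
In particular $DI_v(X)=H^+(\gr(X))-H^-(\gr(X))$ for every irreducible
Harish-Chandra module $X$.
\end{enumerate}
\end{Prop}

\begin{proof}
The map $d$ is $R$-linear, so $H^\pm(M)$ is finitely generated over $R$. By the
second identity in (\ref{eqn:homotopy}), $\fp$ acts on it by zero. This proves
(1). In (2), $d$ commutes with $\Kt$ because it is formed from dual bases of
$\fp$, so Lemma \ref{lem:EP} applies. The last assertion follows from Lemma
\ref{lem:quadric} and the isomorphism $\gr(X)|_K\simeq X|_K$.
\end{proof}

\section{A vanishing theorem}\label{sec:van}

In this section all modules are finitely generated graded $R$-modules; no action
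of $K$ is required. Multiplication by $x_\beta$ raises degrees in $M$ by
$\beta(h)$, and $c(x_{-\beta})$ lowers degrees in $S$ by the same amount. So $d$
has degree zero, and $H^\pm(M)$ is graded.

\begin{Def}
The \emph{graded index} of $M$ is the Laurent polynomial
$$
\chi(M)=\ch H^+(M)-\ch H^-(M)\in\Z[t,t^{-1}].
$$
\end{Def}

It has three immediate properties.
\begin{enumerate}[(a)]
\item $\chi$ is additive. Indeed, an exact sequence $0\to M'\to M\to M''\to0$
gives a cyclic exact sequence of finite dimensional graded spaces
$$
H^+(M')\to H^+(M)\to H^+(M'')\to H^-(M')\to H^-(M)\to H^-(M'')\to H^+(M').
$$
\item $\chi(M\langle k\rangle)=t^k\chi(M)$.
\item For $\C=R/\fp R$ we have $d=0$, so $\chi(\C)$ is the polynomial
(\ref{eqn:spin}).
\end{enumerate}
Write $\ord f$ for the order of vanishing of a Laurent polynomial $f$ at $t=1$,
with $\ord0=\infty$. By (\ref{eqn:regular}), $\ord(1-t^{\beta(h)})=1$ for every
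$\beta\in\Delta_n$.

\begin{Thm}\label{thm:van}
If $M\ne0$, then $\ord\chi(M)\ge n-\dim M$.
\end{Thm}

\begin{proof}
We use induction on $\dim M$. By Lemma \ref{lem:filt}, (a) and (b), we may assume
that $M=R/P$ with $P$ a graded prime. If $P$ contains every $x_\beta$, then
$M=\C$, and $\ord\chi(M)=n$ by (c).

Otherwise choose $x_\beta\notin P$. Multiplication by $x_\beta$ is injective on
$M$, so there is an exact sequence
$$
0\to M\langle\beta(h)\rangle\xrightarrow{\;x_\beta\;}M\to M/x_\beta M\to0 .
$$
By (a) and (b),
\begin{equation}\label{eqn:cut}
\bigl(1-t^{\beta(h)}\bigr)\,\chi(M)=\chi(M/x_\beta M).
\end{equation}
The module $M/x_\beta M$ is zero or has dimension less than $\dim M$. By
induction the right side of (\ref{eqn:cut}) has order at least $n-\dim M+1$, and
the theorem follows.
\end{proof}

\begin{Cor}\label{cor:cycle}
If $\dim M\le n$, then
$$
\chi(M)(1)=\sum_P m_P(M)\,\chi(R/P)(1),
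$$
where $P$ runs over the ideals of the $n$-dimensional components of the support
of $M$.
\end{Cor}

\begin{proof}
Filter $M$ as in Lemma \ref{lem:filt}. By (a) and (b), $\chi(M)(1)$ is the sum of
the numbers $\chi(R/P)(1)$ over the successive quotients
$(R/P)\langle k\rangle$. All of these have dimension at most $n$, and those of
smaller dimension contribute zero by Theorem \ref{thm:van}. If $\dim R/P=n$, then
localizing the filtration at $P$ shows that $P$ occurs exactly $m_P(M)$ times.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem B]
Both sides are additive, so we may assume that $X$ is irreducible. By Proposition
\ref{prop:symbol}, $\dim DI_v(X)=\chi(\gr(X))(1)$. Apply Corollary
\ref{cor:cycle} to $\gr(X)$. Each prime $P$ in the sum is the ideal of an
$n$-dimensional orbit closure $\bar\cO$. For this prime $m_P(\gr(X))=m_\cO(X)$ and
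$\chi(R/P)(1)=c_\cO$.
\end{proof}

To pass to Theorem A we need the dimension of $\cO^\C$. This is the only use of
the Springer hypothesis, and the count is the one made in \cite{MPV,MPVZ}. It
rests on two classical facts.
\begin{enumerate}[(i)]
\item The Springer representation of a nilpotent $G$-orbit $\cO'$ (with the
trivial local system) first occurs in $S(\fh)$ in degree
$\#\Delta^+-\frac12\dim\cO'$ \cite{BM,Steinberg}.
\item For $x\in\fp$ one has $\dim K\cdot x=\frac12\dim G\cdot x$ \cite{KR}.
\end{enumerate}

\begin{Lem}\label{lem:dim}
The orbits $\cO_1,\dots,\cO_r$ have dimension $n$. All other $K$-orbits in
$\bar{\cO^\C}\cap\fp$ have smaller dimension.
\end{Lem}

\begin{proof}
The polynomial $P_K$ is skew under the Weyl group of $\fk$, and it divides every
skew polynomial. Any copy of $\C[W]\cdot P_K$ in $S(\fh)$ contains a nonzero skew
polynomial, so this representation first occurs in degree
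$\deg P_K=\#\Delta_c^+$. By (i),
$\frac12\dim\cO^\C=\#\Delta^+-\#\Delta_c^+=n$. The $G$-orbits in the boundary of
$\cO^\C$ have smaller dimension, so the lemma follows from (ii).
\end{proof}

Finally we recall the meaning of the polynomials in Theorem A (\cite{MPV},
\cite[Ch.~7]{Vogan81}). They are attached to a module $X$ with regular
infinitesimal character, represented by a dominant $\lambda_0\in\fh^*$. Let
$\{X(\lambda)\}$ be the coherent family with $X(\lambda_0)=X$. If $\mu$ is the
highest weight of an irreducible finite dimensional representation $F_\mu$ of
$G$, then $X(\lambda_0+\mu)$ is the translate of $X$ to $\lambda_0+\mu$, a direct
summand of $X\otimes F_\mu$. The points $\lambda_0+\mu$ are Zariski dense in
$\fh^*$, and $DI_p(X)$ and $m_i(X)$ are the polynomials whose values at these
points are
$$
\dim DI_v(X(\lambda_0+\mu))\qquad\text{and}\qquad m_{\cO_i}(X(\lambda_0+\mu)).
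$$
Both are extended additively to virtual modules.

\begin{proof}[Proof of Theorem A]
Set $c_i=c_{\cO_i}\in\Z$. By additivity we may assume that $X$ is irreducible.
Tensoring a good filtration of $X$ with $F_\mu$ shows that
$AV(X\otimes F_\mu)=AV(X)$. Hence
$$
AV(X(\lambda_0+\mu))\subset AV(X)\subset\bar{\cO^\C}\cap\fp .
$$
Theorem B and Lemma \ref{lem:dim} now give
$$
\dim DI_v(X(\lambda_0+\mu))=\sum_{i=1}^r c_i\,m_{\cO_i}(X(\lambda_0+\mu)).
$$
Thus the two polynomials in Theorem A agree on a Zariski dense set, and so they
are equal.
\end{proof}

The corresponding identity of numbers, $\dim DI_v(X)=\sum c_i\,m_{\cO_i}(X)$,
holds at singular infinitesimal characters too, since Theorem B places no
condition on the infinitesimal character.

\begin{Rem}\label{rem:disc}
If $K$ is disconnected (acting on $\fp$ through $SO(\fp)$), the only change is
that $\bar\cO$ may be reducible. Its components are permuted transitively by $K$,
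so their ideals $P$ all have the same multiplicity $m_\cO(X)$ in $\gr(X)$.
Corollary \ref{cor:cycle}, applied to $\C[\bar\cO]$, gives
$\sum_P\chi(R/P)(1)=c_\cO$. Both theorems follow as before.
\end{Rem}

\begin{Rem}\label{rem:sheaves}
Let $M$ be any finitely generated $(S(\fp),K)$-module supported in $\cN_\theta$,
with $\dim M\le n$. The invariants of positive polynomial degree in $S(\fp)$
vanish on $\cN_\theta$, so they act nilpotently on $M$. Each isotypic component
of $M$ is finitely generated over $S(\fp)^K$, and is therefore finite
dimensional. Applying Proposition \ref{prop:symbol} and Corollary
\ref{cor:cycle} to the finitely many nonzero quotients $Q^jM/Q^{j+1}M$ gives
\begin{equation}\label{eqn:sheaf}
\dim(M\otimes S^+-M\otimes S^-)=\sum_{\dim\cO=n}c_\cO\,m_\cO(M),
\end{equation}
where $m_\cO(M)$ is the multiplicity of $M$ along $\bar\cO$. So Theorem B also
holds for a virtual module whose associated variety, in the K-theoretic sense of
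\cite[\S1]{MPVZ}, has dimension at most $n$, even if its constituents are larger.
\end{Rem}

\section{The constants}\label{sec:const}

The proof did not require the values of the $c_i$, which are tabulated in
\cite{MPVZ,MPVZ2}. Our constants are the same as the ones defined there, given
the same choice of $S^\pm$. To see this, let $M$ in (\ref{eqn:sheaf}) be an
extension to $\bar\cO$ of the homogeneous vector bundle on $\cO$ with fiber
$\tau$. The right side is then $c_\cO\dim\tau$, and this is the equation that
defines the constants in \cite[\S5]{MPVZ}. In simple cases they can be read off
from (\ref{eqn:cut}).

\begin{Example}
Let $G_\R$ be of Hermitian type, and choose $\Delta^+$ so that the spaces
$\fp^\pm=\sum_{\beta\in\Delta_n^+}\C x_{\pm\beta}$ are $K$-stable. Each is the
closure of a nilpotent orbit of dimension $n$, and $\C[\fp^\mp]=S(\fp^\pm)$.
Cutting by the $n$ variables in turn gives
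$$
\chi(\C[\fp^\mp])\prod_{\beta\in\Delta_n^+}\bigl(1-t^{\pm\beta(h)}\bigr)=\chi(\C).
$$
By (\ref{eqn:spin}), $\chi(\C[\fp^-])=t^{-\rho_n(h)}$ and
$\chi(\C[\fp^+])=(-1)^nt^{\rho_n(h)}$. The two constants are therefore $1$ and
$(-1)^n$. For $SU(1,q)$, where $n=q$ and there are no other real forms, this
agrees with the values found in \cite[\S6]{MPVZ}.
\end{Example}

\end{document}
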